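\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Neq}{N_{\mathrm{eq}}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\operatorname{Sine}_{\beta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the uniform point variance bounds\\ for classical beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Najnudel and Vir\'ag showed that the number of points of the Circular or Gaussian $\beta$ Ensemble in an arc or an interval has a variance which is at most logarithmic in the rescaled length, uniformly in the dimension and at all scales. We prove both bounds by a single short argument, based on an integration by parts against the joint density. Near the edges of the spectrum, the Gaussian bound we obtain is slightly stronger than the original one.
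\end{abstract}

\section{Introduction}

Fix $\beta>0$ and $n\geq 1$. This paper deals with two systems of $n$ random points:
\begin{itemize}
\item The Circular $\beta$ Ensemble is formed by $e^{i\lambda_1},\dots,e^{i\lambda_n}$, where the angles have a density on $(\R/2\pi\mathbb{Z})^n$ proportional to
$$\prod_{j<k}|e^{i\lambda_j}-e^{i\lambda_k}|^{\beta}.$$
\item The Gaussian $\beta$ Ensemble is formed by $\lambda_1,\dots,\lambda_n$, with a density on $\R^n$ proportional to
$$e^{-(\beta/4)\sum_j\lambda_j^2}\prod_{j<k}|\lambda_j-\lambda_k|^{\beta}.$$
\end{itemize}
For $\beta\in\{1,2,4\}$, these are the spectra of the classical invariant random matrices. Matrix models for all $\beta$ are due to Dumitriu and Edelman \cite{DE02} and to Killip and Nenciu \cite{KN04}.

The number of points in an arc or an interval fluctuates very little. For the three classical values of $\beta$, Costin and Lebowitz \cite{CL95} found Gaussian fluctuations with a logarithmic variance. For general $\beta$, limit theorems of this kind were proved by Killip \cite{Kil08} on the circle, by Kritchevski, Valk\'o and Vir\'ag \cite{KVV12} for the limiting $\Sine$ process, and by Bourgade, Mody and Pain \cite{BMP22} on the line.

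Logarithmic bounds valid for every $n$ and every arc or interval were established by Najnudel and Vir\'ag \cite{NV21}. Their proofs follow the phases attached to the two matrix models. The Gaussian case is long: it requires estimates of several oscillatory sums, and a separate matrix inequality at the edge.

Another approach works directly with the density, through the identities known as loop equations. Johansson \cite{Joh98} used them for smooth linear statistics, and Lambert \cite{Lam21} for mesoscopic statistics on the circle. In \cite{BMP22} they give an optimal local law for the Stieltjes transform; see also Bourgade, Sodin and Zeitouni \cite{BSZ26} for $\Sine$. However, summing a local law over scales by the triangle inequality bounds the variance only by the square of a logarithm. Chabredier and Lebl\'e \cite[Proposition 2.1 and Remark 2.8]{CL26} recently obtained this order in the bulk, starting from local energy estimates.

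Here we prove the two theorems of \cite{NV21} in full from the loop equation. This equation is quadratic in the Stieltjes transform, and its quadratic part is a product $\Delta U$, where $\Delta$ is the fluctuation to be estimated and $U$ is bounded away from zero for every configuration. We include the factor $1/U$ in the test function, which gives an exact formula for $\E[\Delta F]$ for any smooth observable $F$. When $F$ is the smoothed number of points, this formula expresses the second moment of $F$ as a single integral over scales, whence a single logarithm. One term, present for $\beta\neq2$, is too large to be bounded in absolute value. Its main part is a logarithmic derivative, and contributes only a bounded variation of argument.

Several ingredients are borrowed. The loop equation is classical. Division by $U$ is used for Wigner matrices by G\"otze and Tikhomirov \cite[Section 6]{GT11}, \cite[Section 3]{GT15}. The estimate \eqref{locallaw} below is, in the Gaussian case, essentially the second moment case of the local law of \cite{BMP22}, which is the work closest to ours in method. The passage from a contour integral to a number of points is Pleijel's \cite{Ple63}. We prove each of these in the form we need. To our knowledge, the new points are the identity \eqref{key} and its use in Lemma \ref{contour}.

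Section 2 treats the Circular $\beta$ Ensemble and the $\Sine$ process, and Section 3 the Gaussian $\beta$ Ensemble. Both rest on Proposition \ref{main}, which is proved in Section 4. Throughout, $C$ is a positive constant which depends only on $\beta$ and may change from line to line, $\|\cdot\|$ is the $L^2$ norm of a random variable, and $|I|$ is the length of $I$. A given location is almost surely unoccupied, so it does not matter whether intervals contain their endpoints.

\section{Estimates for the Circular Ensemble and the $\Sine$ process}

Take all the real arguments of the points of the Circular $\beta$ Ensemble, and multiply them by $n$. Killip and Stoiciu \cite{KS09} proved that this point process converges in law, for the vague topology, as $n\to\infty$. As in \cite{NV21}, the limit is our definition of $\Sine$.

\begin{theorem}\label{circular}
For every $n$ and every arc $I$, the number of points of the Circular $\beta$ Ensemble in $I$ has variance at most $C\log(2+n|I|)$. For every bounded interval $I$, the number of points of $\Sine$ in $I$ has variance at most $C\log(2+|I|)$.
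\end{theorem}

We state the key estimate for both ensembles at once. Let $N$ be the counting measure on $\R$ of the points $\lambda_j+2\pi\mathbb{Z}$ in the Circular case, and of the points $\lambda_j$ in the Gaussian case. Define a measure $\Neq$, its support $\Sigma$, and a function $r$ on $\mathbb{C}$ by
$$
\begin{array}{llll}
\text{Circular:} & d\Neq=\dfrac{n}{2\pi}\,dt, & \Sigma=\R, & r(z)=n,\\[3mm]
\text{Gaussian:} & d\Neq=\dfrac{\sqrt{(4n-t^2)_+}}{2\pi}\,dt, & \Sigma=[-A,A], & r(z)=\sqrt{|z-A|\,|z+A|},
\end{array}
$$
where $A:=2\sqrt n$. Put $\nu:=N-\Neq$. The density of $\Neq$ on $\Sigma$ is $r/2\pi$, and $r(x+i\eta)$ is nondecreasing in $\eta\geq0$. In the next statement, $\eps$ plays the role of the local spacing between points.

\begin{proposition}\label{main}
Let $\eps>0$, and let $I\subset\Sigma$ be a compact interval, with $|I|\leq2\pi$ in the Circular case. If $1/2\leq\eps\, r(x+i\eps)\leq2$ for all $x\in I$, then
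\begin{equation}\label{interval}
\E[\nu(I)^2]\leq C\log\left(2+\frac{|I|}{\eps}\right).
\end{equation}
In the Gaussian case, if $x\in[0,A]$ and $\eps\, r(x+i\eps)=1$, then
\begin{equation}\label{halfline}
\E[\nu([x,\infty))^2]\leq C\log\left(2+\frac{A-x}{\eps}\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{circular}]
The first assertion follows from \eqref{interval} with $\eps=1/n$. The $\Sine$ process is a limit of translation invariant processes, so it is translation invariant and almost surely avoids the endpoints of a given bounded interval $I$. Its number of points $L(I)$ in $I$ is therefore the limit in law of $N(I/n)$. By Fatou's lemma and \eqref{interval},
\[
\E[(L(I)-|I|/2\pi)^2]\leq\liminf_{n\to\infty}\E[\nu(I/n)^2]\leq C\log(2+|I|).\qedhere
\]
\end{proof}

\section{Estimates for the Gaussian Ensemble}

In the Gaussian case, $\Neq$ is $n$ times the semicircle law on $[-2\sqrt n,2\sqrt n]$.

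\begin{theorem}\label{gaussian}
For every $n$ and every interval $I\subset\R$, bounded or not, the Gaussian $\beta$ Ensemble satisfies
$$\E[(N(I)-\Neq(I))^2]\leq C\log(2+\Neq(I))\leq C\log\big(2+\min(\sqrt n\,|I|,n)\big).$$
\end{theorem}

The last bound is the one stated in \cite{NV21}. The middle one also takes into account the lower density of points near the edges.

\begin{proof}
The second inequality holds because $\Neq$ has mass $n$ and density at most $\sqrt n$. For the first one, we cut $I$ at $-A$, $0$ and $A$, and use the triangle inequality and the symmetry of the ensemble. This leaves the cases $I\subset[A,\infty)$ and $I\subset[0,A]$. For real $x$, the function $\eta\mapsto\eta\, r(x+i\eta)$ increases continuously from $0$ to $\infty$. Let $\eps(x)$ be the point where it equals $1$.

If $I\subset[A,\infty)$, then $0\leq\nu(I)\leq\nu([A,\infty))$, and \eqref{halfline} with $x=A$ gives $\E[\nu(I)^2]\leq C$.

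Now let $I=[x_1,x_2]\subset[0,A]$ and $h:=|I|>0$. We claim that
\begin{equation}\label{spacing}
h/\eps(x_j)\leq1+12\pi\Neq(I),\qquad j=1,2.
\end{equation}
We may suppose that $\eps(x_j)\leq h$. Then $z=x_j+i\eps(x_j)$ is within distance $2h$ of $x_1$, while $h\leq|x_1\pm A|$. Hence $|z\pm A|\leq3|x_1\pm A|$, and $1/\eps(x_j)=r(z)\leq3r(x_1)$. The density $r/2\pi$ is concave and nonnegative on $I$, so $\Neq(I)\geq h\,r(x_1)/4\pi$. This proves \eqref{spacing}.

If $h\geq A-x_2$, then $A-x_j\leq2h$ for $j=1,2$. We apply \eqref{halfline} at $x_1$ and at $x_2$, subtract the two half-lines, and conclude by \eqref{spacing}.

If $h<A-x_2$, take $\eps=\eps(x_1)$. Any two points $z,z'$ of $I+i\eps$ satisfy $|z-z'|\leq h\leq|z'\pm A|$, and therefore $r(z)\leq2r(z')$. So \eqref{interval} applies, and we conclude by \eqref{spacing} again.
\end{proof}

\section{Proof of Proposition \ref{main}}

The two ensembles are treated together. The first subsection contains the integration by parts, and the second applies it to a smoothed number of points. The last two deduce \eqref{interval} and \eqref{halfline}.

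\subsection{An integration by parts}

For $z=x+i\eta$ with $\eta>0$, put
$$S(z):=\int\frac{dN(t)}{z-t},\qquad m(z):=\int\frac{d\Neq(t)}{z-t},\qquad\Delta:=S-m.$$
In the Circular case, integrals over $\R$ are limits of integrals over $[-T,T]$; for $S$ and $m$, the convergence is locally uniform in $z$. We have $S=\sum_{j=1}^n\xi_j$, where $\xi_j(z):=K(z-\lambda_j)$, and $m$ is a root of a quadratic polynomial $Q$, whose other root we call $\tm$:
$$
\begin{array}{llll}
\text{Circular:} & K(z)=\frac12\cot\frac z2, & Q(s)=s^2+n^2/4, & \tm=-m=in/2,\\[2mm]
\text{Gaussian:} & K(z)=1/z, & Q(s)=s^2-zs+n, & \tm=z-m.
\end{array}
$$
Here we used the partial fraction expansion of the cotangent and the usual equation for the Stieltjes transform of the semicircle law. Note that $m$ and all the $\xi_j$ have negative imaginary parts. Define
$$b:=\tm-m,\qquad U:=\tm-S=b-\Delta.$$
Then $Q(S)=-\Delta U$. Moreover $|b|=r$, since $b=in$ in the Circular case and $b^2=z^2-4n$ in the Gaussian case.

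A prime on a function denotes its derivative in $z$, and $\partial_j$ is the derivative in $\lambda_j$. For a function $F$ of the configuration, we write
$$DF:=\sum_{j=1}^n\xi_j(z)\,\partial_jF.$$
Finally, let $\Omega$ be the set of $z=x+i\eta$ such that $x\in\Sigma$, $\eta\, r(z)\geq1/2$ and, in the Circular case only, $\eta\leq10$.

\begin{lemma}\label{bounds}
For $z\in\Omega$ and for every configuration, $\tm$, $b$ and $U$ have positive imaginary parts, and
\begin{gather}
|\Im m|\leq r,\qquad|\tm'|\leq r/\eta,\qquad|U|\geq|\Im S|+r/3,\label{bounds1}\\
|\xi_j|\leq6/\eta,\qquad|S'|\leq|U|/\eta,\qquad\max(|DS|,|D\overline S|)\leq6|U|/\eta^2.\label{bounds2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Im U=|\Im S|+\Im\tm$. In the Circular case, the positivity and \eqref{bounds1} are then immediate. In the Gaussian case, $\Im\tm=\eta+|\Im m|$ and $\Im b=\eta+2|\Im m|$. Since $\Re(b^2)=x^2-4n-\eta^2\leq0$, we have $\Im b\geq r/\sqrt2$, so that
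$$r/3\leq\tfrac12\Im b\leq\Im\tm\leq\Im b\leq r.$$
Together with $|\tm'|\leq1+|m'|\leq1+|\Im m|/\eta=\Im\tm/\eta$, this gives \eqref{bounds1}.

Next, $|\xi_j|\leq1/\eta$ in the Gaussian case, and $|\xi_j|\leq\frac12\coth\frac\eta2\leq\frac12+\frac1\eta\leq\frac6\eta$ in the Circular case. The rest of \eqref{bounds2} follows from $\partial_jS=-\xi_j'$ and
\[
\sum_j|\xi_j'|\leq\int\frac{dN(t)}{|z-t|^2}=\frac{|\Im S|}{\eta}\leq\frac{|U|}{\eta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ibp}
Let $z\in\Omega$, and let $F$ be a smooth complex function of the configuration, bounded and with bounded gradient. With $c:=1-2/\beta$, we have
\begin{equation}\label{key}
\E[\Delta F]=\E\left[\left(c\,\frac{S'}{U}+\frac2\beta\,\frac{DS}{U^2}\right)F\right]+\frac2\beta\,\E\left[\frac{DF}{U}\right].
\end{equation}
In particular,
\begin{equation}\label{locallaw}
\|\Delta(z)\|\leq C/\eta.
\end{equation}
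\end{lemma}

\begin{proof}
Let $a=1/4$ in the Circular case and $a=0$ in the Gaussian case. Then
$$(\xi_j-\xi_k)K(\lambda_j-\lambda_k)=\xi_j\xi_k+a,\qquad\partial_j\xi_j=-\xi_j'=\xi_j^2+a,$$
the first identity being, in the Circular case, the addition formula for the cotangent. Let $p$ be the joint density. The product over pairs contributes to $D\log p$ the amount
$$\frac\beta2\sum_{j\neq k}(\xi_j-\xi_k)K(\lambda_j-\lambda_k)=\frac\beta2\,(S^2+an^2+S').$$
The Gaussian weight, when present, contributes $-\frac\beta2\sum_j\lambda_j\xi_j=\frac\beta2(n-zS)$. In both cases,
$$D\log p=\frac\beta2\,(Q(S)+S')=\frac\beta2\,(S'-\Delta U).$$
Since $\beta>0$, the density $p$ is absolutely continuous in each variable, with integrable derivatives. So $\sum_j\int\partial_j(\xi_jGp)=0$ for every smooth bounded $G$ with bounded gradient; there are no boundary terms, by periodicity or by Gaussian decay. As $\sum_j\partial_j\xi_j=-S'$, this is the loop equation
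$$\E[\Delta UG]=c\,\E[S'G]+\frac2\beta\,\E[DG].$$
By \eqref{bounds1}, we can take $G=F/U$. Then $DG=DF/U+F\,DS/U^2$, and we get \eqref{key}.

Now take $F=\overline{\Delta(z)}$. Lemma \ref{bounds} gives
$$\left|\frac{S'}{U}\right|\leq\frac1\eta,\qquad\left|\frac{DS}{U^2}\right|\leq\frac{18}{\eta^2r}\leq\frac{36}{\eta},\qquad\left|\frac{DF}{U}\right|\leq\frac6{\eta^2}.$$
Hence $\|\Delta\|^2\leq C\|\Delta\|/\eta+C/\eta^2$, which implies \eqref{locallaw}.
\end{proof}

\subsection{The smoothed number of points}

Let $\Gamma$ be a polygonal path in $\Omega$ from $w_1$ to $w_2$. Taking arguments in $(0,\pi)$, we put
\begin{equation}\label{defX}
X:=\Im\int_\Gamma\Delta(z)\,dz=\int\big(\arg(w_2-t)-\arg(w_1-t)\big)\,d\nu(t),
\end{equation}
and
$$J_1:=\int_\Gamma\frac{|dz|}{\eta\, r(z)},\qquad J_2:=\int_\Gamma\frac{|dz|}{\eta^2\,r(z)}.$$

\begin{lemma}\label{contour}
We have
$$\E[X^2]\leq C(1+J_2)^2+CJ_1\,\E\big[|\Im S(w_1)|+|\Im S(w_2)|\big].$$
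\end{lemma}

\begin{proof}
We apply \eqref{key} to the real function $F=X$, integrate along $\Gamma$, and take imaginary parts. This gives $\E[X^2]=\E[XY]+B$, where
$$Y:=\Im\int_\Gamma\left(c\,\frac{S'}{U}+\frac2\beta\,\frac{DS}{U^2}\right)dz,\qquad B:=\frac2\beta\,\Im\int_\Gamma\E\left[\frac{DX}{U}\right]dz.$$
Since $XY\leq(X^2+Y^2)/2$, we get $\E[X^2]\leq\|Y\|^2+2|B|$.

From $\partial_j\Delta=-\xi_j'$, we obtain $\partial_jX=\Im\xi_j(w_1)-\Im\xi_j(w_2)$. All the $\Im\xi_j$ are negative, so Lemma \ref{bounds} gives
$$\left|\frac{DX}{U}\right|\leq\frac{18}{\eta\, r}\,\big(|\Im S(w_1)|+|\Im S(w_2)|\big).$$
Thus $|B|$ is bounded by the second term in the statement.

It remains to show that $\|Y\|\leq C(1+J_2)$. The term $DS/U^2$ is at most $18/(\eta^2r)$ in modulus, and contributes at most $CJ_2$. For the other term, we use $S'=\tm'-U'$ and $b=U+\Delta$ to write
\begin{equation}\label{logder}
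\frac{S'}{U}=-\frac{U'}{U}+\frac{\tm'}{b}+\frac{\tm'\Delta}{bU},\qquad\text{where}\qquad\frac{\tm'}{b}=\frac12\left(\frac{\tm'}{\tm}+\frac{b'}{b}\right).
\end{equation}
The last identity reads $0=0$ in the Circular case. In the Gaussian case, it holds because $\tm=(z+b)/2$ and $b'=z/b$, so that $\tm'=(1+b')/2=\tm/b$.

If a holomorphic function $f$ maps $\Gamma$ into the upper half-plane, then $\Im\int_\Gamma(f'/f)\,dz$ is the variation of its argument, and lies in $[-\pi,\pi]$. This applies to $U$, $\tm$ and $b$. Hence the first two terms in the decomposition \eqref{logder} contribute at most $2\pi|c|$ to $|Y|$. By \eqref{bounds1} and \eqref{locallaw}, the third has $L^2$ norm at most $C/(\eta^2r)$, so it contributes at most $CJ_2$ to $\|Y\|$.
\end{proof}

The error made by smoothing is controlled by Pleijel's inequality, which is \eqref{pleijel} below.

\begin{lemma}\label{smoothing}
Let $w=x+i\eps\in\Omega$, with $\eps\, r(w)\leq2$, and let
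$$R(w):=\int\big(\arg(w-t)-\pi\mathbf{1}_{t>x}\big)\,d\nu(t).$$
Then $\|\Im S(w)\|\leq C/\eps$ and $\|R(w)\|\leq C$.
\end{lemma}

\begin{proof}
By \eqref{bounds1} and \eqref{locallaw}, $|\Im m(w)|\leq2/\eps$ and $\|\Delta(w)\|\leq C/\eps$. This gives the first bound. The integrand $\theta=\arg(w-t)-\pi\mathbf{1}_{t>x}$ satisfies $|\theta|\leq\pi/2$ and $\eps/(w-t)=\sin\theta\cos\theta-i\sin^2\theta$. Therefore
$$\left|\theta-\Re\frac{\eps}{w-t}\right|=2\int_0^{|\theta|}\sin^2u\,du\leq\pi\sin^2\theta=\pi\left|\Im\frac{\eps}{w-t}\right|.$$
Integrating against $N$ and against $\Neq$, we see that $R(w)$ is well defined and that
\begin{equation}\label{pleijel}
|R(w)-\eps\,\Re\Delta(w)|\leq\pi\eps\,\big(|\Im S(w)|+|\Im m(w)|\big).
\end{equation}
The second bound follows.
\end{proof}

\subsection{Proof of \eqref{interval}}

\begin{proof}
Write $I=[x_1,x_2]$, $w_j=x_j+i\eps$ and $H=\eps+|I|$. Let $\Gamma$ go up from $w_1$ to $x_1+iH$, across to $x_2+iH$, and down to $w_2$. Since $r$ is nondecreasing in $\eta$, we have $r\geq1/(2\eps)$ on $\Gamma$. In the Circular case, we also have $H\leq2/n+2\pi\leq10$. Hence $\Gamma\subset\Omega$, and
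$$J_2\leq2\eps\left(\frac2\eps+\frac{|I|}{H^2}\right)\leq6,\qquad J_1\leq2\eps\left(2\log\frac H\eps+1\right).$$
Lemmas \ref{contour} and \ref{smoothing} give $\E[X^2]\leq C\log(2+|I|/\eps)$. By \eqref{defX}, almost surely,
$$\pi\nu(I)=-X+R(w_2)-R(w_1),$$
and the last two terms have $L^2$ norm at most $C$ by Lemma \ref{smoothing}.
\end{proof}

\subsection{Proof of \eqref{halfline}}

\begin{proof}
Let $\Gamma$ be the vertical segment from $w_1=x+i\eps$ to $w_2=x+iT$, where $T>\eps$, and put $H=\eps+A-x$. Since $|w_1-A|\leq H$, every $z=x+i\eta$ on $\Gamma$ satisfies
$$|z+A|\geq|w_1+A|,\qquad|z-A|\geq\max(1,\eta/H)\,|w_1-A|.$$
Thus $r(z)\geq\eps^{-1}\max(1,\sqrt{\eta/H})$. Hence $\Gamma\subset\Omega$, $J_2\leq1$, and
$$J_1\leq\eps\int_\eps^H\frac{d\eta}{\eta}+\eps\int_H^\infty\frac{\sqrt H}{\eta^{3/2}}\,d\eta=\eps\left(\log\frac H\eps+2\right).$$
For $T$ large, $|\Im S(w_2)|\leq n/T\leq1/\eps$, so Lemmas \ref{contour} and \ref{smoothing} give
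$$\E[X^2]\leq C\log\left(2+\frac{A-x}{\eps}\right).$$
As $T\to\infty$, the integral $\int\arg(w_2-t)\,d\nu(t)$ tends to $\frac\pi2\,\nu(\R)=0$. By \eqref{defX}, $X$ then tends almost surely to $-\pi\nu([x,\infty))-R(w_1)$. Fatou's lemma and the bound $\|R(w_1)\|\leq C$ complete the proof.
\end{proof}

\begin{thebibliography}{KVV12}

\bibitem[BMP22]{BMP22}
P.~Bourgade, K.~Mody, and M.~Pain.
\newblock Optimal local law and central limit theorem for $\beta$-ensembles.
\newblock {\em Comm. Math. Phys.}, 390:1017--1079, 2022.

\bibitem[BSZ26]{BSZ26}
P.~Bourgade, M.~Sodin, and O.~Zeitouni.
\newblock The Paley--Wiener excess and a local law for the $\Sine$ process.
\newblock arXiv:2611.12602, 2026.

\bibitem[CL95]{CL95}
O.~Costin and J.~L. Lebowitz.
\newblock Gaussian fluctuation in random matrices.
\newblock {\em Phys. Rev. Lett.}, 75(1):69--72, 1995.

\bibitem[CL26]{CL26}
S.~Chabredier and T.~Lebl\'e.
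\newblock DLR variational principle for the one-dimensional log-gas and another proof of existence of $\Sine$.
\newblock arXiv:2611.19271, 2026.

\bibitem[DE02]{DE02}
I.~Dumitriu and A.~Edelman.
\newblock Matrix models for beta ensembles.
\newblock {\em J. Math. Phys.}, 43(11):5830--5847, 2002.

\bibitem[GT11]{GT11}
F.~G\"otze and A.~Tikhomirov.
\newblock On the rate of convergence to the semi-circular law.
\newblock arXiv:1109.0611, 2011.

\bibitem[GT15]{GT15}
F.~G\"otze and A.~Tikhomirov.
\newblock Optimal bounds for convergence of expected spectral distributions to the semi-circular law for the $4+\epsilon$ moment ensemble.
\newblock arXiv:1511.03692, 2015.

\bibitem[Joh98]{Joh98}
K.~Johansson.
\newblock On fluctuations of eigenvalues of random Hermitian matrices.
\newblock {\em Duke Math. J.}, 91(1):151--204, 1998.

\bibitem[Kil08]{Kil08}
R.~Killip.
\newblock Gaussian fluctuations for $\beta$ ensembles.
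\newblock {\em Int. Math. Res. Not.}, (8):Art. ID rnn007, 2008.

\bibitem[KN04]{KN04}
R.~Killip and I.~Nenciu.
\newblock Matrix models for circular ensembles.
\newblock {\em Int. Math. Res. Not.}, (50):2665--2701, 2004.

\bibitem[KS09]{KS09}
R.~Killip and M.~Stoiciu.
\newblock Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles.
\newblock {\em Duke Math. J.}, 146(3):361--399, 2009.

\bibitem[KVV12]{KVV12}
E.~Kritchevski, B.~Valk\'o, and B.~Vir\'ag.
\newblock The scaling limit of the critical one-dimensional random Schr\"odinger operator.
\newblock {\em Comm. Math. Phys.}, 314:775--806, 2012.

\bibitem[Lam21]{Lam21}
G.~Lambert.
\newblock Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications.
\newblock {\em Electron. J. Probab.}, 26, 2021.

\bibitem[NV21]{NV21}
J.~Najnudel and B.~Vir\'ag.
\newblock Uniform point variance bounds in classical beta ensembles.
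\newblock {\em Random Matrices Theory Appl.}, 10(4), 2021. arXiv:1904.00858.

\bibitem[Ple63]{Ple63}
\AA.~Pleijel.
\newblock On a theorem by P.~Malliavin.
\newblock {\em Israel J. Math.}, 1:166--168, 1963.

\end{thebibliography}

\end{document}
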